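\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[square]{natbib}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lem*}{Lemma}
\allowdisplaybreaks

\title{A short proof of the exponential decay\\ of scattering coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

This note gives a new proof of the main result (Theorem 3.1) of \citep{wald16}.

\section{Introduction}

A deep representation of a signal can only be computed up to a finite depth, so one would like to know how much of the signal is left in the layers that are discarded. For the scattering transform of \citet{mallat}, which alternates wavelet convolutions and moduli, this can be quantified. \citet{wald16} proved that, in dimension one, the energy reaching the $n$-th layer is at most the energy removed from the signal by a Gaussian low-pass filter of bandwidth $ra^n$, for some $r>0,a>1$.

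Her proof carries a Gaussian filter through an induction on $n$, by means of frequency shifts and Jensen's inequality. The first case, $n=2$, is the longest part. It requires constructing a positive band-limited filter, averaging over its shifts, and returning to a Gaussian by a compactness argument.

Here, we deduce the theorem from the fact that a scattering layer does not increase $L^2$ distances, and shrinks the $L^2$ norm of derivatives by a fixed factor. This leads to the following statement, where $\theta<1$: for any smooth $g$, the energy of $f$ at depth $n\geq2$ is at most
\begin{equation*}
\|f-g\|_2^2+\mathrm{const}\cdot\theta^n\|g'\|_2^2 .
\end{equation*}
The theorem follows by taking the best $g$. This approach has two advantages.
\begin{itemize}
\item It is short. Nothing has to be proved about Gaussians except $e^s\geq1+s$, and the case $n=2$ comes down to one chain of inequalities, based on the fact that $e^{-|t|}$ dominates its own derivative.
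\item Under the same hypotheses, it gives a sharper conclusion, in which the Gaussian is replaced by a rational function. It also gives formulas for both $r$ and $a$.
\end{itemize}

Section~\ref{s:scattering} fixes the notation and reviews earlier work. The theorem is stated in Section~\ref{s:statement}, and derived from two lemmas in Section~\ref{s:principle}. Section~\ref{s:stationary}, on which nothing else depends, transfers it to stationary processes. The two lemmas are proved in Section~\ref{s:lemmas}.

\section{The scattering transform\label{s:scattering}}

We use the Fourier transform $\hat f(\omega)=\int_\R f(t)e^{-2\pi i\omega t}dt$. A wavelet is a function $\psi\in L^1\cap L^2(\R,\C)$ with zero integral. It generates the family $\psi_j(t)=2^{-j}\psi(2^{-j}t)$, $j\in\Z$, for which $\hat\psi_j(\omega)=\hat\psi(2^j\omega)$.

\subsection{Definition}

Fix $J\in\Z$. A \textit{path} is a finite sequence $p=(j_1,\dots,j_n)$ of integers at most equal to $J$; its length is $|p|=n$. For $f\in L^2(\R,\R)$, let
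\begin{equation*}
U[j]f=|f\star\psi_j|,\qquad U[p]f=U[j_n]\cdots U[j_1]f,
\end{equation*}
with $U[p]f=f$ if $p$ is empty. The scattering coefficients of $f$ are the functions $U[p]f\star\phi_J$, where $\phi_J$ is a low-pass filter at scale $2^J$. We study the energy at depth $n$,
\begin{equation*}
E_n(f)=\sum_{|p|=n}\|U[p]f\|_2^2 .
\end{equation*}
As $f$ is real, $|\hat f|$ is even, so any weight integrated against $|\hat f|^2$ can be replaced by its even part. For instance,
\begin{equation}\label{eq:E1}
E_1(f)=\int_\R\sigma|\hat f|^2,\qquad\text{where}\quad
\sigma(\omega)=\frac12\sum_{j\leq J}\left(|\hat\psi_j(\omega)|^2+|\hat\psi_j(-\omega)|^2\right).
\end{equation}

\subsection{Earlier work on energy propagation}

When $|\hat\phi_J|^2+\sigma=1$, the coefficients of order less than $n$ have total energy $\|f\|_2^2-E_n(f)$. The transform thus preserves the norm exactly when $E_n(f)\to0$. \citet[Theorem 2.6]{mallat} proved this convergence for a class of analytic wavelets, using the observation that $f\star\psi_j$ can be shifted in frequency without changing its modulus.

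\citet{wald16} turned this observation into the quantitative bound discussed here. The bounds of \citet{wgb} and \citet{fg} rest on inductions of the same kind, with other positive definite functions in the role of the Gaussian, and with conditions on the Fourier supports of the filters. The second paper also shows that $E_n(f)$ can decay arbitrarily slowly if no regularity is assumed on $f$. For general Parseval filter banks, \citet{getter} used the nonnegativity of $U[p]f$ to prove that $E_n(f)\to0$, at a polynomial rate for Sobolev signals, and showed that exponential decay can fail. Sobolev norms of the functions $U[p]f$ appear in \citep{gt}, in connection with stability to deformations.

Our proof uses none of these results, but it borrows several ideas. The frequency shift is Mallat's. The choice of shifts proportional to $2^{-j}$, the two series of paragraph~\ref{ss:constants} (up to normalization) and the resulting quadratic $1-2c\delta+C\delta^2$ come from \citep{wald16}, as does the idea of exploiting positivity at depth two. The bound on the derivative of a modulus is the simplest case of the diamagnetic inequality \citep[Theorem 7.21]{ll}. Combining a Lipschitz bound in one norm with a bound in a second norm, through a $K$-functional, is the classical method of nonlinear interpolation \citep{peetre,tartar}. Our contribution is to apply this method to the scattering cascade, and to supply the two-layer estimate (Lemma~\ref{lem:two}) with which it loses no multiplicative constant.

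\section{Theorem statement\label{s:statement}}

For $x>0$, let $\chi_x$ be the Gaussian such that $\hat\chi_x(\omega)=\exp(-\omega^2/x^2)$.

\begin{thm}\label{thm:main}
Assume that the wavelets satisfy
\begin{align}
&\frac12\sum_{j\in\Z}\left(|\hat\psi_j(\omega)|^2+|\hat\psi_j(-\omega)|^2\right)\leq1
&&\text{for all }\omega\in\R,\label{eq:lp}\\
&|\hat\psi_j(-\omega)|\leq|\hat\psi_j(\omega)|
&&\text{for all }j\in\Z,\ \omega>0,\label{eq:neg}\\
&\hat\psi(\omega)=O(|\omega|^{1+\epsilon})\text{ as }\omega\to0
&&\text{for some }\epsilon>0,\label{eq:zero}
\end{align}
and that, for each $\omega>0$, some $j$ makes \eqref{eq:neg} strict.

Then, for every $J\in\Z$, there are $r>0$ and $a>1$ such that, for all $n\geq2$ and $f\in L^2(\R,\R)$,
\begin{equation}\label{eq:main}
E_n(f)\leq\int_\R|\hat f(\omega)|^2\,\frac{2\omega^2}{2\omega^2+(ra^n)^2}\,d\omega
\leq\|f\|_2^2-\|f\star\chi_{ra^n}\|_2^2 .
\end{equation}
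\end{thm}

The hypotheses are those of \citep[Theorem 3.1]{wald16}, and the conclusion there is the inequality between the two outer terms of \eqref{eq:main}. The middle term is sharper at high frequencies, where its weight stays below $1$ by an amount of order $\omega^{-2}$ instead of a Gaussian amount.

Condition \eqref{eq:lp} says that $\sigma\leq1$ for every $J$. Conditions \eqref{eq:neg} and \eqref{eq:zero} make the modulus reduce the norm of derivatives. The conference version \citep{wald17} of the theorem removes the weak analyticity condition \eqref{eq:neg}. We do not prove that extension: for a real wavelet, the modulus leaves the norm of the derivative unchanged.

\section{Principle of the proof\label{s:principle}}

Let $H^1$ be the Sobolev space of real functions $g\in L^2$ such that $g'\in L^2$. We write $D=\frac1{2\pi}\frac d{dt}$, so that $\|Dg\|_2^2=\int_\R\omega^2|\hat g|^2$. For $\tau>0$ and $f\in L^2(\R,\R)$, we define
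\begin{equation}\label{eq:K}
K_\tau(f)=\min_{g\in H^1}\left(\|f-g\|_2^2+\tau\|Dg\|_2^2\right)
=\int_\R|\hat f(\omega)|^2\frac{\tau\omega^2}{1+\tau\omega^2}\,d\omega .
\end{equation}
The second equality is a minimization at each frequency: for $s\geq0$ and $z\in\C$, the minimum of $|z-y|^2+s|y|^2$ is $\frac s{1+s}|z|^2$, reached at $y=\frac z{1+s}$. The minimizer $\hat g=\hat f/(1+\tau\omega^2)$ does define an element of $H^1$.

We need two lemmas, both under the hypotheses of Theorem~\ref{thm:main}. They are proved in paragraphs~\ref{ss:one} and~\ref{ss:two}.

\begin{lem}\label{lem:one}
There is $\theta\in(0,1)$ such that, for all $f\in L^2(\R,\R)$ and $g\in H^1$, each $U[j]g$ belongs to $H^1$ and
\begin{equation*}
\sum_{j\leq J}\|U[j]f-U[j]g\|_2^2\leq\|f-g\|_2^2,\qquad
\sum_{j\leq J}\|DU[j]g\|_2^2\leq\theta\|Dg\|_2^2 .
\end{equation*}
\end{lem}

\begin{lem}\label{lem:two}
There is $\tau>0$ such that $E_2(f)\leq K_\tau(f)$ for all $f\in L^2(\R,\R)$.
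\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in H^1$. We apply Lemma~\ref{lem:two} to each $U[p]f$ with $|p|=n-2$, take $U[p]g$ as a competitor in the minimum \eqref{eq:K}, and use Lemma~\ref{lem:one} $n-2$ times:
\begin{align*}
E_n(f)=\sum_{|p|=n-2}E_2(U[p]f)
&\leq\sum_{|p|=n-2}\left(\|U[p]f-U[p]g\|_2^2+\tau\|DU[p]g\|_2^2\right)\\
&\leq\|f-g\|_2^2+\tau\theta^{n-2}\|Dg\|_2^2 .
\end{align*}
Minimizing over $g$ gives $E_n(f)\leq K_{\tau\theta^{n-2}}(f)$. With $a=\theta^{-1/2}$ and $r=\theta\sqrt{2/\tau}$, we have $\tau\theta^{n-2}=2/(ra^n)^2$, so this is the first inequality in \eqref{eq:main}. The second one is $\frac s{1+s}\leq1-e^{-s}$, for $s=2\omega^2/(ra^n)^2$.
\end{proof}

\section{Transfer to stationary processes\label{s:stationary}}

The version of the theorem for stationary processes \citep[Section 5]{wald16} follows from the deterministic one by truncation.

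\begin{thm}
Let $X$ be a real, measurable, strictly stationary process with $\E(|X(0)|^2)<\infty$. With the hypotheses and the constants of Theorem~\ref{thm:main}, for all $n\geq2$,
\begin{equation*}
\sum_{|p|=n}\E(|U[p]X(0)|^2)\leq\E(|X(0)|^2)-\E(|X\star\chi_{ra^n}(0)|^2).
\end{equation*}
\end{thm}

\begin{proof}
Let $1_T$ be the indicator function of $[0,T]$ and $N_T(Z)=(T^{-1}\E\|Z\|_2^2)^{1/2}$. If $Y$ is stationary with finite second moment and $k\in L^1$, Minkowski's inequality and dominated convergence give
\begin{equation*}
N_T\big((1_TY)\star k-1_T(Y\star k)\big)
\leq\E(|Y(0)|^2)^{1/2}\int_\R|k(t)|\sqrt{2\min(|t|/T,1)}\,dt
\underset{T\to\infty}{\longrightarrow}0 .
\end{equation*}
Each $U[j]$ is Lipschitz on $L^2$, and the modulus commutes with multiplication by $1_T$. By induction on $|p|$, it follows that $N_T(U[p](1_TX)-1_TU[p]X)\to0$. Hence
\begin{equation*}
N_T(U[p](1_TX))^2\to\E(|U[p]X(0)|^2),\qquad
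N_T((1_TX)\star\chi_x)^2\to\E(|X\star\chi_x(0)|^2).
\end{equation*}
We apply \eqref{eq:main} to $f=1_TX$, take expectations, divide by $T$, and let $T\to\infty$, using Fatou's lemma for the sum over $p$.
\end{proof}

\section{Proof of the lemmas\label{s:lemmas}}

\subsection{Two constants\label{ss:constants}}

For $\omega\neq0$, let
\begin{equation*}
A(\omega)=\frac12\sum_{j\in\Z}\frac{|\hat\psi_j(\omega)|^2-|\hat\psi_j(-\omega)|^2}{2^j\omega},
\qquad
B(\omega)=\frac12\sum_{j\in\Z}\frac{|\hat\psi_j(\omega)|^2+|\hat\psi_j(-\omega)|^2}{(2^j\omega)^2}.
\end{equation*}
Both functions are invariant under $\omega\mapsto-\omega$ and $\omega\mapsto2\omega$. On $[1,2]$, the terms of the series are continuous, and are uniformly $O(2^{-j})$ as $j\to+\infty$ and $O(2^{2\epsilon j})$ as $j\to-\infty$, by \eqref{eq:zero}. So $A$ and $B$ are continuous there, and $A>0$ by \eqref{eq:neg} and its strictness. We can therefore fix $0<c<1<C$ such that
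\begin{equation}\label{eq:cC}
A(\omega)\geq c\quad\text{and}\quad B(\omega)\leq C\qquad\text{for all }\omega\neq0 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:one}\label{ss:one}}

We show that $\theta=1-c^2/C$ is suitable.

\begin{proof}
Since the modulus is $1$-Lipschitz, the first sum is at most $E_1(f-g)$, which is at most $\|f-g\|_2^2$ by \eqref{eq:E1} and \eqref{eq:lp}.

For the same reason, if a complex function $v$ is locally absolutely continuous, then so is $|v|$, and $\big|D|v|\big|\leq|Dv|$ almost everywhere. Let $\delta=c/C$ and take $v(t)=e^{-2\pi i2^{-j}\delta t}(g\star\psi_j)(t)$, whose modulus is $U[j]g$. We obtain that $U[j]g\in H^1$ and
\begin{equation*}
\|DU[j]g\|_2^2\leq\int_\R|\hat g(\omega)|^2\,(\omega-2^{-j}\delta)^2|\hat\psi_j(\omega)|^2\,d\omega .
\end{equation*}
We sum over all $j\in\Z$ and replace the weight by its even part. Expanding the squares, we see from \eqref{eq:lp} and \eqref{eq:cC} that this even part is at most
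\begin{equation*}
\omega^2\left(1-2\delta A(\omega)+\delta^2B(\omega)\right)\leq\omega^2(1-2c\delta+C\delta^2)=\theta\omega^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}\label{ss:two}}

We show that $\tau=7\ell^2$ is suitable, where $\ell=2^J\sqrt{2C}$. The idea is that smoothing a nonnegative function with an exponential kernel gives a function which dominates its own derivative. At least half of the energy of such a function is lost in the next layer.

\begin{proof}
Write $s=\ell^2\omega^2$. We have $\sigma(\omega)\leq4^J\omega^2B(\omega)$ term by term, so $\sigma\leq\min(1,s/2)$. The kernel $h(t)=\frac\pi\ell e^{-2\pi|t|/\ell}$ satisfies
\begin{equation*}
\hat h=\frac1{1+s},\qquad \ell|Dh|=h\quad\text{almost everywhere}.
\end{equation*}
Let $v\in L^2(\R,\C)$, $u=|v|$ and $w=u\star h$. By the triangle inequality, the three functions $\ell|Dw|$, $|v\star h|$ and $\ell|v\star Dh|$ are pointwise at most $w$. Since $1-\sigma\geq0$ and $|\hat w|\leq|\hat u|$,
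\begin{align*}
\|v\|_2^2-E_1(|v|)&=\int_\R(1-\sigma)|\hat u|^2
\geq\int_\R(1-\sigma)|\hat w|^2
\geq\|w\|_2^2-\frac{\ell^2}2\|Dw\|_2^2\\
&\geq\frac12\|w\|_2^2
\geq\frac14\left(\|v\star h\|_2^2+\ell^2\|v\star Dh\|_2^2\right)
=\int_\R\frac{|\hat v|^2}{4(1+s)}\,d\omega .
\end{align*}
We take $v=f\star\psi_j$, sum over $j\leq J$, and pass to the even part of the weight:
\begin{equation*}
E_2(f)=\sum_{j\leq J}E_1(|f\star\psi_j|)\leq\int_\R|\hat f|^2\,\sigma\left(1-\frac1{4(1+s)}\right)d\omega .
\end{equation*}
The weight on the right is at most $\frac{7s}{1+7s}$. For $s\leq1$, this is because $\sigma\leq\frac s2\leq\frac{7s}{1+7s}$. For $s\geq1$, it is because $\sigma\leq1$ and $4(1+s)\leq1+7s$. By \eqref{eq:K}, $E_2(f)\leq K_{7\ell^2}(f)$.
\end{proof}

With these values of $\theta$ and $\tau$, the constants of Theorem~\ref{thm:main} are
\begin{equation*}
a=\left(1-\frac{c^2}C\right)^{-1/2},\qquad r=\frac{2^{-J}}{\sqrt{7C}}\left(1-\frac{c^2}C\right).
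\end{equation*}

\end{document}
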